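\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\w}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Conformal reduction of 6d $(1,0)$ and $(2,0)$ theories\\ along a single vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce 6d $(1,0)$ and $(2,0)$ theories along any nowhere vanishing conformal Killing vector that preserves a conformal supergravity background. We obtain a nonabelian Lagrangian that is regular whether the vector is spacelike, timelike or lightlike, and also where it changes type. It is invariant under every supersymmetry that commutes with the R-twisted vector. No second vector field is needed. In particular, every supersymmetric $(1,0)$ background has a supersymmetric lightlike reduction along its Dirac current, away from the zeros of that current.
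\end{abstract}

\section{Introduction}
A superconformal theory on a Lorentzian six-manifold has a supercharge for each solution of
\begin{equation}
\nabla_M\eps=\G_M\eta ,\label{CKS}
\end{equation}
or of its generalization to a supergravity background. The interacting theories have no known Lagrangian. Reduction along a vector field $V$ gives a five-dimensional gauge theory, which is expected to retain much of the six-dimensional physics \cite{Douglas,LPS}. The supercharges that can survive are those that commute with $V$. We ask whether there is always a nonabelian Lagrangian that has all of them as symmetries.

For spacelike $V$ the $(2,0)$ Lagrangian was found in \cite{Linander,CJ}. It contains inverse powers of $V^2=V^MV_M$. For lightlike $V$ one finds instead a Lagrange multiplier that imposes an instanton equation. Such Lagrangians were constructed on conformally flat spacetimes in \cite{LOwen,LLR}, and with $(1,0)$ supersymmetry in \cite{LO10}. On curved spacetimes the known results need more than $V$ and the spinor. Lambert and Orchard \cite{LO} impose further conditions on the metric and the spinor, their equations (3.10) and (3.11). Gustavsson \cite{G23} assumes a second lightlike Killing vector that commutes with $V$.

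Our starting point is \cite{G24}. There $V$ is the Dirac current $\bar\eps\G^M\eps$ of a $(1,0)$ solution of (\ref{CKS}), and the reduction is twisted by Weyl and R-symmetry transformations in order to keep two supercharges. That construction also assumes a lightlike conformal Killing vector $U$ with $[U,V]=0$ and $U^MV_M\neq0$. The same pair of vectors is needed for the recent unreduced abelian action of \cite{G26}. We will see that $U$ need not exist.

The closest earlier work is \cite{G20}, which builds on \cite{Lambert}. It proposes a $(2,0)$ Lagrangian in a supergravity background that is intended for Killing vectors of any causal type. However, its three-form field strength is specified only through a postulated variation. Moreover, its Chern--Simons term contains $1/V^2$, so it is not defined where $V$ is lightlike.

In this paper we answer the question for every nowhere vanishing $V$ that preserves the background.
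\begin{itemize}
\item We give a Lagrangian that uses no second vector field and no inverse power of $V^2$. It remains regular where $V$ changes causal type.
\item It is invariant under all supersymmetries that commute with the twisted $V$. The vector does not have to be a Dirac current.
\item The conformal supergravity background is arbitrary, both for $(1,0)$ and for $(2,0)$ supersymmetry. In the $(1,0)$ case the hypermultiplets may be in any quaternionic representation.
\end{itemize}
It follows that every supersymmetric $(1,0)$ background can be reduced along its Dirac current. It also follows that the $(2,0)$ theory has a lightlike reduction with at least four supercharges wherever (\ref{CKS}) has a nonvanishing solution. We find in addition that the Lagrangian of \cite{G24} needs a cubic scalar term when the twist is nonzero and charged hypermultiplets are present.

The main step is the choice of fields. We use a gauge field $A$ with curvature $F$, and an adjoint three-form $H$ that is neither closed nor selfdual but satisfies
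\begin{equation}
\iota_VH=F\label{HF}
\end{equation}
off shell. This relation appeared as an equation of motion in the system of Lambert and Papageorgakis \cite{LP}, and our supersymmetry variations are a curved version of theirs. For an abelian group, our Lagrangian for $H$ is Witten's gauged two-form Lagrangian \cite{Witten}, with the background three-form made dynamical and required to vanish on $V$. The $(2,0)$ matter Lagrangian, and the use of a two-form variation to organize its supersymmetry variation, come from \cite{G20}. The cubic scalar term is known from \cite{CJ,G20}. All our statements are classical and local, and we do not treat zeros of $V$.

Section 2 contains the Lagrangian and the statement of the result. Section 3 shows that the variations respect the constraints on the fields, and section 4 proves invariance. Section 5 compares with earlier Lagrangians and gives applications. The appendices contain the spinor identities, two auxiliary proofs and the $(2,0)$ theory.

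\section{Conformal reduction along one vector field}
For $p$-forms we write
\[
(\alpha,\beta)=\frac1{p!}\alpha_{M_1\cdots M_p}\beta^{M_1\cdots M_p},\qquad
\G(\alpha)=\frac1{p!}\alpha_{M_1\cdots M_p}\G^{M_1\cdots M_p},
\]
and $\alpha\w*\beta=(\alpha,\beta)\vol$. For three-forms we put $H^\pm=\frac12(H\pm*H)$ and $(\dv H)_{NP}=D^MH_{MNP}$. Two three-forms of the same duality have zero inner product.

Spinors are symplectic Majorana--Weyl and anticommuting, unless stated otherwise. We choose the orientation so that antiselfdual three-forms annihilate spinors with the chirality of $\eps$. The spinors $\eta,\lambda,\psi$ have the opposite chirality. Further conventions are in Appendix \ref{spin}.

A $(1,0)$ background consists of a metric, an $SU(2)$ connection with curvature $\R$ that we include in $\nabla$, an antiselfdual three-form $T$ and a scalar $s$. A supersymmetry parameter is a solution of
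\begin{align}
\nabla_M\eps&=\G_M\eta+\tfrac18\G(T)\G_M\eps,\label{K1}\\
5s\,\eps&=\G(\R)\eps-\G(\dv T)\eps+2\G(T)\eta .\label{K2}
\end{align}
Up to normalizations, these say that the gravitino and dilatino variations of conformal supergravity \cite{BSV86} vanish. We speak of a metric background if the $SU(2)$ connection, $T$ and $s$ vanish. Then only (\ref{CKS}) remains.

The gauge group is compact. We take $D=\nabla+[A,\cdot\,]$, and an invariant inner product on the Lie algebra is implicit. The tensor multiplet $(A,H,\phi,\lambda)$ is adjoint valued. The hypermultiplets $(q,\psi)$ take values in a quaternionic representation $W$ with generators $t_a$.

We regard $q$ as a quaternionic linear map from the R-symmetry doublet to $W$. A dagger denotes the adjoint with respect to the symplectic forms, so $t_a^\dagger=-t_a$. For such maps, and also for $2\times2$ quaternionic matrices, we define
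\[
\la p,q\ra=\tfrac12\,\mathrm{tr}\,p^\dagger q,\qquad\text{so that}\qquad p^\dagger q+q^\dagger p=2\la p,q\ra .
\]
The moment map $\mu_a=q^\dagger t_aq$ takes values in $su(2)$.

Let $V$ be a nowhere vanishing conformal Killing vector, and put $v=V_Mdx^M$ and $\Omega=\nabla_MV^M$. We twist $V$ by an $su(2)$ valued function $\rho$, and by a constant flavour generator $m=-m^\dagger$ that commutes with the $t_a$. Following \cite{G24}, we define
\begin{equation}
\LL\Phi=\Lie_V\Phi-\frac{\Delta_\Phi\Omega}{6}\Phi-\rho\cdot\Phi-m\cdot\Phi .
\end{equation}
Here $\Lie_V$ is the R-covariant Lie derivative, equal to $\nabla_V+\frac14\G(dv)$ on spinors. The twists act in the representation of $\Phi$. For example $\rho\cdot\lambda=\rho\lambda$, $\rho\cdot q=-q\rho$ and $m\cdot q=mq$. The Weyl weights are
\[
\begin{array}{c|ccccc}
\Phi& g_{MN},\,T_{MNP}&\eps&A_M,\,H_{MNP},\,V^M,\,\rho&\phi,\,q,\,s&\lambda,\,\psi\\\hline
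\Delta_\Phi&2&1/2&0&-2&-5/2
\end{array}
\]
We say that $(V,\rho)$ preserves the background if
\begin{equation}
\LL T=0,\qquad \LL s=0,\qquad \nabla\rho=-\iota_V\R .\label{sym}
\end{equation}
In a metric background this says only that $\rho$ is constant.

The fields of the reduced theory satisfy
\begin{equation}
\LL\Phi=0,\qquad \iota_VA=0,\qquad \iota_VH=F .\label{red}
\end{equation}
We call a form basic if both $\iota_V$ and $\Lie_V$ annihilate it. Choose any one-form $\theta$ with
\[
\iota_V\theta=1,\qquad \Lie_V\theta=0 .
\]
Locally we may take $V=\partial_y$ and $\theta=dy$. The last condition in (\ref{red}) is solved by $H=\theta\w F+h$, where $h$ is an arbitrary basic three-form. So the independent fields are unconstrained five-dimensional fields.

We introduce
\[
\A=A-\phi\,v,\qquad \Lambda=\G(v)\lambda,\qquad M_t=\tfrac R5-4s,\qquad M_h=\tfrac R5+s ,
\]
where $R$ is the Ricci scalar. The covariant derivative and curvature of $\A$ are $\D$ and $\F$. We also define
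\[
\Op\lambda=\G^MD_M\lambda+\tfrac14\G(T)\lambda+\G(v)[\phi,\lambda] .
\]
The Lagrangian is $L=L_H+L^{tensor}+L^{hyper}$, with
\begin{align}
L_H\,\vol&=-\tfrac14H\w*H-\tfrac12\theta\w F\w H-\tfrac12\theta\w d\theta\w\omega(A),\label{LH}\\
L^{tensor}&=\tfrac12\phi(D^2-M_t)\phi-\phi\,(H,T)-\tfrac12\bar\lambda\Op\lambda,\\
L^{hyper}&=\tfrac12\la q,(\D^2-M_h)q\ra-\tfrac12\bar\psi\left(\G^M\D_M-\tfrac14\G(T)\right)\psi\nonumber\\
&\quad+\bar\psi\,t_aq\,\Lambda^a+2\phi^a\la\rho,\mu_a\ra-\tfrac18V^2\la\mu_a,\mu_a\ra .\label{Lhyp}
\end{align}
The Chern--Simons form is normalized by $d\omega(A)=F\w F$. The Lagrangian of the five-dimensional theory is the basic five-form $\iota_V(L\,\vol)$.

To write the supersymmetry variations we define the adjoint two-forms
\[
\beta_{MN}=\bar\eps\G_{MN}\lambda,\qquad
\xi_{aMN}=[\phi,\beta_{MN}]_a-\bar\psi\,t_aq\,\G_{MN}\eps .
\]
The variations are
\begin{equation}
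\begin{aligned}
\delta\phi&=\bar\eps\lambda,\\
\delta A&=\iota_V\beta,\\
\delta H&=-D\beta+*(v\w\xi),\\
\delta\lambda&=\G(D\phi)\eps+4\phi\eta+\tfrac12\G(H)\eps-\tfrac12\G(v)\mu\eps,\\
\la p,\delta q\ra&=\bar\psi\,p\,\eps\quad\text{for all }p,\\
\delta\psi&=\G^M(\D_Mq)\eps+4q\eta .
\end{aligned}\label{susy}
\end{equation}

\medskip\noindent{\bf Main result.} {\it Let $V$ be nowhere zero and let $(V,\rho)$ preserve the background. Then $L\,\vol$ is Weyl invariant, and up to a total derivative it is independent of $\theta$. For every solution of (\ref{K1}) and (\ref{K2}) with $\LL\eps=0$, the variations (\ref{susy}) preserve the conditions (\ref{red}) and change the five-dimensional Lagrangian by a total derivative. The same holds for the $(2,0)$ Lagrangian (\ref{L20}) in any $(2,0)$ background, with any $Sp(2)$ twist that preserves it.}

\section{Commuting the reduction with supersymmetry}\label{comm}
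We first use Weyl covariance to simplify the problem. Under $g\to e^{2\sigma}g$ we have $\Omega\to\Omega+6\Lie_V\sigma$, so $\LL$ is covariant.

The connections $A$ and $\A$ are Weyl invariant. The kinetic terms contain the conformal Laplacian and the Dirac operator, and all other terms in $L$ have weight $-6$. Hence $L\,\vol$ is invariant.

The spinor $\eta$ acquires the inhomogeneous term $\frac12\G(d\sigma)\eps$. In $\delta\lambda$ and $\delta\psi$ this cancels against the derivative of the scalar. In (\ref{K2}) it cancels against the shift of $\dv T$ by $2\iota_{d\sigma}T$, by (\ref{dual}).

Since $V\neq0$, we can solve $\Lie_V\sigma=-\Omega/6$ locally. From now on we therefore take $V$ to be a Killing vector.

The operator $\LL$ is a derivation that annihilates the metric, the gamma matrices, $V$, $T$, $s$ and $\rho$. Its commutator with $D_M$ is the action of
\[
(\iota_VF)_M+(\iota_V\R+\nabla\rho)_M ,
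\]
which vanishes by (\ref{sym}) and (\ref{red}). So $\LL\eps=0$ implies $\LL\eta=0$, because $\eta=\frac16\G^M\nabla_M\eps$. Every right-hand side in (\ref{susy}) is then annihilated by $\LL$.

It remains to check the last two conditions in (\ref{red}). Clearly $\iota_V\delta A=0$. The three-form $*(v\w\xi)$ is basic. Since $\Lie_V\beta=0$, Cartan's formula gives
\[
\iota_V\delta H=-\iota_VD\beta=D\iota_V\beta=D\delta A=\delta F .
\]
Thus the variations preserve (\ref{red}).

We record two consequences of the constraints. From $\LL\Phi=0$ we have
\begin{equation}
D_V\phi=0,\qquad D_Vq=mq-q\rho,\qquad D_V\mu=\rho\mu-\mu\rho .\label{DV}
\end{equation}
Inserting (\ref{K1}) into $\LL\eps=0$ and using (\ref{dual}) gives
\begin{equation}
4\G(v)\eta=\left(4\rho-\G(dv)-\G(\iota_VT)\right)\eps .\label{key}
\end{equation}

\section{Invariance of the Lagrangian}\label{inv}
We write $\simeq$ for equality up to $dJ$, where $J$ is a five-form with $\Lie_VJ=0$. Since $\iota_VdJ=-d\iota_VJ$, such terms are total derivatives in five dimensions as well. We abbreviate
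\[
k=*(v\w\xi),\qquad N=H^-+\phi T .
\]
The form $N$ is antiselfdual, and therefore
\begin{equation}
(k,N)=(v\w\xi,N)=(\xi,\iota_VN).\label{kN}
\end{equation}

\subsection{Varying $L_H$}
Let $b$ be any invariant two-form and $k$ any basic three-form. In Appendix \ref{gauge} we show that
\begin{equation}
\delta A=-\iota_Vb,\quad \delta H=Db+k\qquad\Longrightarrow\qquad
\delta L_H\simeq-(Db,H^+)-(k,H^-),\label{master}
\end{equation}
and that the choice of $\theta$ affects $L_H$ only by a total derivative. For a supersymmetry variation $b=-\beta$, so
\begin{equation}
\delta L_H\simeq(D\beta,H^+)-(k,H^-).\label{v1}
\end{equation}

\subsection{Varying $L^{tensor}$}\label{vt}
The operator $\Op$ contains $A$ and $\phi$ only in the combination $A+\phi v$, whose variation is $\bar\eps\G(v)\G_M\lambda$. The resulting term cubic in $\lambda$ vanishes by (\ref{F1}). What remains is
\[
\delta L^{tensor}\simeq\delta\phi\left[(D^2-M_t)\phi-(H,T)\right]-(\delta H,\phi T)-(\delta A,[\phi,D\phi])-\bar\lambda\Op\delta\lambda .
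\]
Write $\delta\lambda=\delta_0\lambda-\frac12\G(v)\mu\eps$. Using (\ref{dual}), (\ref{id1}), (\ref{id2}) and (\ref{Kt}), we find
\begin{align*}
\left(\G^MD_M+\tfrac14\G(T)\right)\left(\G(D\phi)\eps+4\phi\eta\right)&=(D^2-M_t)\phi\,\eps+\G\big([F,\phi]+\dv(\phi T)\big)\eps,\\
\left(\G^MD_M+\tfrac14\G(T)\right)\tfrac12\G(H)\eps&=\G(\dv H^+)\eps-(H,T)\eps,\\
\G(v)[\phi,\delta_0\lambda]&=\G\big(v\w[\phi,D\phi]-[\iota_VH^+,\phi]\big)\eps .
\end{align*}
In the last line we used $D_V\phi=0$.

At this point the constraint (\ref{HF}) enters. It gives $F-\iota_VH^+=\iota_VH^-$, and $[\iota_VH^-,\phi]=[\iota_VN,\phi]$ because $[\phi,\phi]=0$. Hence
\begin{align*}
\Op\delta_0\lambda&=\left[(D^2-M_t)\phi-(H,T)\right]\eps\\
&\quad+\G\big(\dv(H^++\phi T)+v\w[\phi,D\phi]+[\iota_VN,\phi]\big)\eps .
\end{align*}
The first line cancels the term with $\delta\phi$. For a two-form $\alpha$ we have $-\bar\lambda\G(\alpha)\eps=(\beta,\alpha)$. So the three terms in the second line contribute, up to a total derivative,
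\[
-(D\beta,H^++\phi T)+(\delta A,[\phi,D\phi])+([\phi,\beta],\iota_VN).
\]
Finally $-(\delta H,\phi T)=(D\beta-k,\phi T)$. Altogether
\begin{equation}
\delta L^{tensor}\simeq-(D\beta,H^+)-(k,\phi T)+([\phi,\beta],\iota_VN)+\tfrac12\bar\lambda\,\Op\big(\G(v)\mu\eps\big).\label{v2}
\end{equation}

\subsection{Varying $L^{hyper}$}
The composite fields $\A$ and $\Lambda$ transform almost as a six-dimensional vector multiplet. From (\ref{key}) and $\F=F+v\w D\phi-\phi\,dv$ we obtain
\[
\delta\A_M=-\bar\eps\G_M\Lambda,\qquad
\delta\Lambda=\G(\F-\iota_VN)\eps+Y\eps,\qquad
Y=4\phi\rho-\tfrac12V^2\mu .
\]
The last two terms of (\ref{Lhyp}) vary into
\begin{equation}
2\,\delta\phi^a\la\rho,\mu_a\ra+\tfrac12\la Y^a,\delta\mu_a\ra .\label{pot}
\end{equation}
The terms with three fermionic fields are
\[
\tfrac12(\bar\eps\G_M\Lambda^a)\,\bar\psi\G^Mt_a\psi+\bar\psi\,t_a\delta q\,\Lambda^a ,
\]
and they cancel by (\ref{F2}). The other terms are linear in $\psi$ or in $\lambda$.

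We begin with the terms linear in $\psi$. By (\ref{id1}) and (\ref{Kh}),
\[
\left(\G^M\D_M-\tfrac14\G(T)\right)\delta\psi=(\D^2-M_h)q\,\eps+t_aq\,\G(\F^a)\eps .
\]
So the two kinetic terms together give $-\bar\psi\,t_aq\,\G(\F^a)\eps$. This cancels the $\F$ part of $\bar\psi\,t_aq\,\delta\Lambda^a$. The $Y$ part is
\[
\bar\psi\,t_aq\,Y^a\eps=\la t_aqY^a,\delta q\ra=-\tfrac12\la Y^a,\delta\mu_a\ra ,
\]
which cancels the second term in (\ref{pot}). The $N$ part is $(\xi-[\phi,\beta],\iota_VN)$, by the definition of $\xi$.

We turn to the terms linear in $\lambda$. Varying $\A$ in the scalar kinetic term gives $-\la\D_Mq,t_aq\ra\,\bar\Lambda^a\G^M\eps$. Varying $\psi$ in the Yukawa term gives
\[
-\bar\Lambda^aq^\dagger t_a\left(\G^M(\D_Mq)\eps+4q\eta\right),\qquad\text{where}\qquad
q^\dagger t_a\D_Mq=\tfrac12\D_M\mu_a-\la t_aq,\D_Mq\ra .
\]
We add these two contributions to the first term of (\ref{pot}). With $\bar\Lambda=-\bar\lambda\G(v)$ and $\D\mu=D\mu-v[\phi,\mu]$, the sum is
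\begin{equation}
\bar\lambda\left[\tfrac12\G(v)\G^M(D_M\mu)\eps-\tfrac12V^2[\phi,\mu]\eps+4\mu\G(v)\eta+2\la\rho,\mu\ra\eps\right].\label{l1}
\end{equation}
On the other hand, (\ref{dual}), (\ref{id1}) and (\ref{key}) give
\begin{equation}
\tfrac12\bar\lambda\,\Op\big(\G(v)\mu\eps\big)=\bar\lambda\left[\tfrac12\G^M\G(v)(D_M\mu)\eps+\tfrac12V^2[\phi,\mu]\eps-4\mu\G(v)\eta+2\mu\rho\eps\right].\label{l2}
\end{equation}
By (\ref{DV}), the sum of (\ref{l1}) and (\ref{l2}) is
\[
\bar\lambda\big(D_V\mu+2\mu\rho+2\la\rho,\mu\ra\big)\eps=\bar\lambda\big(\rho\mu+\mu\rho+2\la\rho,\mu\ra\big)\eps=0 .
\]
The last step uses $\rho^\dagger=-\rho$ and $\mu^\dagger=-\mu$. We conclude that
\begin{equation}
\delta L^{hyper}\simeq(\xi-[\phi,\beta],\iota_VN)-\tfrac12\bar\lambda\,\Op\big(\G(v)\mu\eps\big).\label{v3}
\end{equation}

Adding (\ref{v1}), (\ref{v2}) and (\ref{v3}), and using (\ref{kN}), we obtain
\[
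\delta L\simeq(\xi,\iota_VN)-(k,N)=0 .
\]
This proves the main result for $(1,0)$ supersymmetry. The $(2,0)$ case is proved in Appendix \ref{two}.

\section{Causal types and Dirac currents}
\subsection{The six-dimensional equations}
We first check that $L$ describes the reduction of the tensor multiplet. Take an abelian gauge group and no hypermultiplets.

Every variation that preserves (\ref{red}) is of the form (\ref{master}), with $b=-\theta\w\delta A$. The Euler--Lagrange equations for $k$ and $b$ are
\[
\iota_VN=0,\qquad d(H^+-\phi T)=0 .
\]
So $\hat H=H-N$ is closed and obeys $\hat H^-=-\phi T$ and $\iota_V\hat H=F$. The remaining equations are $(\nabla^2-M_t)\phi=(\hat H,T)$ and $\Op\lambda=0$. These are the six-dimensional equations of the tensor multiplet. Conversely, any invariant solution $\hat H$ of those equations gives a solution $H=\hat H$, since $\iota_V\hat H$ is closed and basic and hence locally equal to $dA$.

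The difference $N=H-\hat H$ is basic and antiselfdual. Then $v\w N=0$, so $V^2N=\iota_V(v\w N)=0$. Thus $N$ vanishes where $V^2\neq0$. In a region where $V$ is lightlike, shifts of $H$ by basic antiselfdual forms are gauge symmetries, by (\ref{master}), and they remove $N$.

\subsection{Eliminating the auxiliary components}
Here we put $T=0$ and write $L_{CS}$ for the last term in (\ref{LH}).

If $V^2\neq0$ we may choose $\theta=v/V^2$. The equation for $h$ is then $h=*(\theta\w F)$, and substitution gives
\[
L_H=-\frac1{4V^2}F_{MN}F^{MN}+L_{CS}.
\]
This is the Yang--Mills Lagrangian with graviphoton term of \cite{Linander,CJ}. Its singularity at $V^2=0$ is produced by eliminating $h$.

If $V^2=0$, choose a lightlike vector $U$ with $U^MV_M=1$ on a hypersurface transverse to $V$, and transport it along the flow of $V$. It does not have to be a conformal Killing vector. Put $\theta=U_Mdx^M$ and expand
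\[
F=\tilde F+v\w K,\qquad h=v\w G+\tilde h ,
\]
where $\tilde F,K,G,\tilde h$ are orthogonal to $U$ and $V$. Let $\star$ be the transverse Hodge star, with $\vol=\theta\w v\w\vol_4$. Then
\[
L_H=-\tfrac12(G,\tilde F+\star\tilde F)+\tfrac12(K,K)-\tfrac14(\tilde h+\star K,\tilde h+\star K)+L_{CS}.
\]
After eliminating $\tilde h$ we have the gauge field Lagrangian of \cite{G23,G24}, up to conventions. Thus the Killing property of $U$ assumed there is unnecessary.

The hypermultiplet Lagrangian differs from that of \cite{G24}. Expanding $\D$ in (\ref{Lhyp}) and using (\ref{DV}), we find that the terms cubic in the scalars add up to
\begin{equation}
\phi^a\la mq+q\rho,\,t_aq\ra .\label{cubic}
\end{equation}
For $m=0$ this is $\phi^a\la\rho,\mu_a\ra$, which is absent in \cite{G24}. It cannot be dropped even when $\G(v)\eps=0$. In that case $\delta A=-v\,\delta\phi$, and varying $A$ in $-\frac12\la D_Mq,D^Mq\ra$ produces $-\delta\phi^a\la\rho,\mu_a\ra$. It is the variation of (\ref{cubic}) that cancels this term.

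\subsection{Reduction along the Dirac current}
Let $\eps$ be a commuting solution of (\ref{K1}) and (\ref{K2}), and restrict to the region where $\eps\neq0$. Its Dirac current $V^M=\bar\eps\G^M\eps$ is a nowhere vanishing lightlike conformal Killing vector. In Appendix \ref{dirac} we show that there is a twist $\rho$ such that
\begin{equation}
(V,\rho)\ \text{preserves the background}\qquad\text{and}\qquad\LL\eps=0 .\label{DC}
\end{equation}
For metric backgrounds this is known from \cite{BG,G24}. Our main result now gives a supersymmetric lightlike reduction on every supersymmetric $(1,0)$ background, for any gauge group and any hypermultiplets.

In a metric background $\rho$ is constant. If a constant quaternion $a$ commutes with $\rho$, then $a\eps$ is another invariant solution. For the $(2,0)$ theory we take two copies of the doublet and twist by $\rho\oplus\rho$. The number of real supercharges of the reduced Lagrangian is therefore at least
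\[
\begin{array}{c|cc}
&\rho\neq0&\rho=0\\\hline
(1,0)&2&4\\
(2,0)&4&8
\end{array}
\]

Any further invariant solution is preserved too. In Minkowski space the solutions are $\eps=\eps_0+x^M\G_M\eta$. For $V=\partial_+$ and $\rho=0$ the condition is $\G(v)\eta=0$, which gives the known $12$ or $24$ supercharges. An inversion maps $\partial_+$ to the vector field $|x|^2\partial_+-2x^-x^M\partial_M$. The reduced scalar action for this vector was found in \cite{G24}, and its supersymmetric extension was left open. Our Lagrangian is such an extension, with twelve $(1,0)$ supercharges.

\subsection{Backgrounds without a second lightlike vector}
Consider the pp-wave
\[
ds^2=2dx^+dx^-+f(x^-,x^i)(dx^-)^2+dx^idx^i .
\]
It has parallel spinors with Dirac current $V=\partial_+$. Suppose that $U$ is a lightlike conformal Killing vector that is independent of $x^+$ and has $U^-=U^MV_M\neq0$.

The $(+i)$ component of the conformal Killing equation gives $U^-=U^-(x^-)$. The $(+-)$ and $(ij)$ components give $\partial_iU^j+\partial_jU^i=\delta_{ij}\partial_-U^-$, so $U^i$ is affine in the $x^j$. The $(-i)$ component gives $\partial_iU^+=-\partial_-U^i$, so $U^+$ is at most quadratic in the $x^j$. The lightlike condition
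\[
2U^+U^-+f\,(U^-)^2+U^iU^i=0
\]
then forces $f$ to be at most quadratic in the $x^j$. So for $f=\mathrm{Re}\,(x^1+ix^2)^3$, for example, the vector $U$ assumed in \cite{G23,G24} does not exist on any open set.

Twisted examples come from Fefferman spaces over strictly pseudoconvex spin CR five-manifolds. They carry solutions of (\ref{CKS}) whose Dirac current is vertical and for which $\nabla_V\eps\neq0$ \cite{Baum}. Applying the Dirac operator to $\G(v)\eps=0$ and using (\ref{key}) gives $\rho\eps=2\nabla_V\eps$, so $\rho\neq0$.

A conformal Killing vector that commutes with $V$ preserves the distribution $V^\perp/V$ and the complex structure that $dv$ defines on it. It therefore projects to an infinitesimal CR automorphism, which is nonzero if $U^MV_M\neq0$. So $U$ cannot exist when the CR manifold has no such automorphism. Our reduction applies to every Fefferman space.

\subsection{A vector that changes type}
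In Minkowski space take
\[
V=\partial_t+c\,(x^1\partial_2-x^2\partial_1+x^3\partial_4-x^4\partial_3),\qquad V^2=-1+c^2r^2 ,
\]
where $r^2=(x^1)^2+\dots+(x^4)^2$, and put $\rho=0$. The invariant constant spinors are those with $\G^{1234}\eps=\eps$. They give four supercharges for $(1,0)$ and eight for $(2,0)$.

The Yang--Mills form of the Lagrangian is singular on the light cylinder $|c|r=1$, and the lightlike form does not apply on any open set. Our Lagrangian with $\theta=dt$ is smooth and supersymmetric on the whole orbit space $\mathbb R^5$.

\appendix
\section{Spinor identities}\label{spin}
We use Weyl indices $\eps^\alpha$ and $\lambda_\alpha$ with $\alpha=1,\dots,4$. The matrices $\G^M_{\alpha\beta}$ and $\G^{M\alpha\beta}$ are antisymmetric and obey
\begin{equation}
\G^M_{\alpha\beta}\G_M^{\gamma\delta}=2\left(\delta_\alpha^\delta\delta_\beta^\gamma-\delta_\alpha^\gamma\delta_\beta^\delta\right).\label{compl}
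\end{equation}
If both pairs of indices are up, or both are down, the contraction is proportional to the four-index epsilon symbol. Three-forms correspond to symmetric matrices.

Spinors are contracted with the symplectic form $\varpi$ of the internal space, as in $\bar\eps\lambda=\varpi(\eps^\alpha,\lambda_\alpha)$. The usual factors of $i$ are absorbed in this pairing. For anticommuting spinors and an internal matrix $X$,
\[
\bar\chi\,\G^{M_1}\cdots\G^{M_p}X\chi'=(-1)^p\,\bar\chi'\,\G^{M_p}\cdots\G^{M_1}X^\dagger\chi .
\]
For commuting spinors there is an extra minus sign.

Let $u$ be a one-form. For any three-form $H$ we have $\{\G(u),\G(H)\}=2\G(\iota_uH)$. Since $\G(H^-)\eps$, $\G(T)\eps$ and $\G(H^+)\G(u)\eps$ vanish by chirality,
\begin{equation}
\G(u)\G(H)\eps=2\G(\iota_uH^+)\eps,\qquad \G(T)\G(u)\eps=2\G(\iota_uT)\eps .\label{dual}
\end{equation}
From (\ref{K1}), together with $\G^M\G(u)\G_M=-4\G(u)$ and $\G^M\G(T)\G_M=0$, we get $\G^M\nabla_M\eps=6\eta$ and
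\begin{equation}
\G^M\G(u)\nabla_M\eps=-4\G(u)\eta+\tfrac14\G(T)\G(u)\eps .\label{id1}
\end{equation}
The matrix $\G(H^+)\G(T)$ has trace $-8(H,T)$ and transpose $\G(T)\G(H^+)$. So (\ref{compl}) gives
\[
\G^M\G(H^+)\G(T)\G_M\eps=-16(H,T)\eps-2\G(T)\G(H^+)\eps ,
\]
and therefore
\begin{equation}
\G^M\G(H)\nabla_M\eps+\tfrac14\G(T)\G(H)\eps=-2(H,T)\eps .\label{id2}
\end{equation}

Next we apply $(\G^M\nabla_M)^2=\nabla^2-\frac R4+\G(\R)$ to $\eps$, and evaluate both sides with (\ref{K1}). This gives
\begin{equation}
5\G^M\nabla_M\eta=\G(\R)\eps+\tfrac14\G(\dv T)\eps+\tfrac34\G(T)\eta-\tfrac R4\eps .\label{int}
\end{equation}
Eliminating either $\R$ or $\dv T$ with (\ref{K2}), we obtain
\begin{align}
4\G^M\nabla_M\eta+\G(T)\eta&=\G(\dv T)\eps-M_t\eps,\label{Kt}\\
4\G^M\nabla_M\eta-\G(T)\eta&=\G(\R)\eps-M_h\eps .\label{Kh}
\end{align}

We need two standard Fierz identities. For any $\eps'$ with the chirality of $\lambda$,
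\begin{equation}
f_{abc}\,(\bar\lambda^a\G^M\lambda^b)(\bar\eps'\G_M\lambda^c)=0 .\label{F1}
\end{equation}
Indeed, the three anticommuting $\lambda$'s are antisymmetrized in their gauge indices and in their spinor indices. They are therefore antisymmetrized in three doublet indices, which gives zero. The second identity is
\begin{equation}
\tfrac12(\bar\eps\G_M\Lambda^a)\,\bar\psi\G^Mt_a\psi+\bar\psi\,t_a\delta q\,\Lambda^a=0 .\label{F2}
\end{equation}
By (\ref{compl}), the first term equals $2\varpi(\eps^\alpha,\Lambda^{a\beta})\varpi(\psi_\beta,t_a\psi_\alpha)$. The variation (\ref{susy}) of $q$ is the map $e\mapsto-2\psi_\alpha\varpi(\eps^\alpha,e)$, so the second term is minus the first.

\section{Proof of equation (\ref{master})}\label{gauge}
A six-form annihilated by $\iota_V$ is zero, and every six-form $\alpha$ equals $\theta\w\iota_V\alpha$. The forms $d\theta$, $A$ and $F$ are basic. Put
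\[
P=\theta\w F\w H+\theta\w d\theta\w\omega(A).
\]
Contracting the vanishing seven-form $\theta\w\delta H\w H$ with $V$ gives
\[
\theta\w\delta F\w H=\delta H\w H+\theta\w F\w\delta H .
\]
We have $\delta\omega=2\,\delta A\w F+d\alpha$ for a basic two-form $\alpha$. The last term does not contribute, since $\theta\w d\theta\w d\alpha\simeq d\theta\w d\theta\w\alpha=0$. Hence
\[
\delta P\simeq\delta H\w H+2\,\theta\w F\w\delta H+2\,\theta\w d\theta\w\delta A\w F .
\]

Now insert $\delta H=Db+k$ and $\delta A=-\iota_Vb$. Since $k$ and $H-\theta\w F$ are basic, $\theta\w F\w k=H\w k=-k\w H$. The Bianchi identity gives
\[
\theta\w F\w Db\simeq d\theta\w F\w b=\theta\w d\theta\w F\w\iota_Vb=-\theta\w d\theta\w\delta A\w F .
\]
Therefore $\delta P\simeq(Db-k)\w H$, and
\[
\delta L_H\simeq-\tfrac12(Db+k,H)-\tfrac12(Db-k,*H)=-(Db,H^+)-(k,H^-).
\]

Any other choice of $\theta$ is $\theta+a$ with $a$ basic. The first term in $P$ then changes by
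\[
a\w F\w H=-\theta\w a\w F\w F .
\]
The second term changes by
\[
\theta\w da\w\omega(A)\simeq\theta\w a\w F\w F .
\]
The two changes cancel.

\section{Proof of equation (\ref{DC})}\label{dirac}
Here $\eps$ is commuting and nonzero. The time component of $V$ is proportional to the norm of $\eps$, so $V\neq0$. The expression $\G(v)\eps$ is antisymmetric in three doublet indices and so vanishes. In particular $V^2=0$. Equation (\ref{K1}) gives
\[
\nabla_MV_N=2\bar\eps\G_N\G_M\eta+\tfrac14\bar\eps\G_N\G(T)\G_M\eps .
\]
The last term is antisymmetric, so $V$ is a conformal Killing vector. As before, we rescale the metric to make it Killing.

We use one published result. The supersymmetry algebra closes off shell on the $(1,0)$ Weyl multiplet \cite{BSV86}. On a bosonic background, the square of a supersymmetry is a diffeomorphism along its Dirac current together with Lorentz, Weyl and $SU(2)$ transformations. If the supersymmetry leaves the background invariant, so does its square. Hence there is some $\rho'$ such that $(V,\rho')$ satisfies (\ref{sym}). In a metric background this result is not needed, since we can take $\rho'=0$.

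Let $\LL'$ be the corresponding operator. Then $\LL'\eps$ solves (\ref{K1}) and is annihilated by $\G(v)$. The kernel of $\G(v)$ has real dimension four, so it consists of the quaternionic multiples of $\eps$. Thus $\LL'\eps=\kappa\eps$ for a quaternion valued function $\kappa$. From
\[
0=\LL'V^M=2\bar\eps\G^M\kappa\eps=2(\mathrm{Re}\,\kappa)V^M
\]
we see that $\kappa$ lies in $su(2)$.

Both $\eps$ and $\kappa\eps$ solve (\ref{K1}), so $(\nabla_M\kappa)\eps=\G_M\zeta$ for some spinor $\zeta$. Acting with $\G(v)$ gives $\G(v)\G_M\zeta=0$. Contracting with $\G^M$ gives $\G(v)\zeta=0$. Then
\[
2V_M\zeta=\{\G(v),\G_M\}\zeta=0 ,
\]
so $\zeta=0$ and $\nabla\kappa=0$. The twist $\rho=\rho'+\kappa$ therefore satisfies (\ref{sym}), and $\LL\eps=0$.

\section{From $(1,0)$ to $(2,0)$ supersymmetry}\label{two}
Now $\eps$ and the fermion $\Psi$ are in the ${\bf4}$ of $Sp(2)$, and there are five adjoint scalars $X^A$. The $SO(5)$ gamma matrices $\gamma^A$ commute with $\G^M$. They satisfy $\gamma^{A\dagger}=\gamma^A$ and $\gamma^{ABCD}=\epsilon^{ABCDE}\gamma^E$.

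The background \cite{BSV99} consists of a metric, an $Sp(2)$ connection, antiselfdual three-forms $T^A$ and a symmetric traceless tensor $s^{AB}$. Equation (\ref{K1}) keeps its form, with $T=T^A\gamma^A$. Equation (\ref{K2}) is replaced by
\begin{gather}
\chi^A-\tfrac15\gamma^A\gamma^B\chi^B=-s^{AB}\gamma^B\eps,\label{K20}\\
\chi^A=\big(\G(\R)\gamma^A-\gamma^A\G(\R)\big)\eps+2\G(T^A)\eta-\G(\dv T^A)\eps .\nonumber
\end{gather}
The twist is $\rho=\frac14\rho^{AB}\gamma^{AB}$, and we impose (\ref{sym}), (\ref{red}) and $\LL\eps=0$. In particular $D_VX^A=\rho^{AB}X^B$. We define
\begin{gather*}
Z=\tfrac12\gamma^{AB}[X^A,X^B],\qquad N=H^-+X^AT^A,\\
\Op\Psi=\G^MD_M\Psi+\tfrac14\G(T)\Psi+\G(v)\gamma^A[X^A,\Psi].
\end{gather*}
The Lagrangian is
\begin{align}
L&=L_H+\tfrac12X^A\left(D^2-\tfrac R5\right)X^A-\tfrac12s^{AB}X^AX^B-X^A(H,T^A)-\tfrac12\bar\Psi\Op\Psi\nonumber\\
&\quad+\tfrac16\epsilon^{ABCDE}\rho^{AB}[X^C,X^D]X^E-\tfrac14V^2[X^A,X^B][X^A,X^B].\label{L20}
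\end{align}
The variations of $A$ and $H$ are those in (\ref{susy}), now with
\[
\beta_{MN}=\bar\eps\G_{MN}\Psi,\qquad \xi_{MN}=[X^A,\bar\eps\gamma^A\G_{MN}\Psi].
\]
The other variations are
\begin{align*}
\delta X^A&=\bar\eps\gamma^A\Psi,\\
\delta\Psi&=\G(DX^A)\gamma^A\eps+4X^A\gamma^A\eta+\tfrac12\G(H)\eps+\G(v)Z\eps .
\end{align*}
The arguments of section \ref{comm} apply unchanged, and so do equations (\ref{key}) and (\ref{dual})--(\ref{int}).

The terms in $\delta L$ that are cubic in $\Psi$ are linear in $\eps$ and $Sp(2)$ covariant. It is therefore enough to consider $\gamma^5\eps=\eps$. Split $\Psi=\lambda+\psi$ into the eigenspaces $\gamma^5=\pm1$, and put $\phi=X^5$ and $q=\sum_{i\le4}X^i\gamma^i$. The cubic terms then become (\ref{F1}) and (\ref{F2}) for an adjoint hypermultiplet, so they vanish.

For the remaining terms we compute $\Op\delta\Psi$. Combining (\ref{K20}) with (\ref{int}) gives
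\[
\chi^A+\gamma^A\left(4\G^M\nabla_M\eta-\G(T)\eta\right)=-\left(\tfrac R5\delta^{AB}+s^{AB}\right)\gamma^B\eps .
\]
With this, (\ref{id1}) and (\ref{id2}), the terms in $\Op\delta\Psi$ without Lie brackets are
\begin{equation}
\left[\left(D^2-\tfrac R5\right)X^A-s^{AB}X^B-(H,T^A)\right]\gamma^A\eps+\G\big(\dv(H^++X^AT^A)\big)\eps .\label{t1}
\end{equation}
The brackets involving $F$ and $H$ combine, as in section \ref{vt}, into
\begin{equation}
\G\big([\iota_VH^-,X^A]\big)\gamma^A\eps .\label{t2}
\end{equation}
By the Jacobi identity, the double bracket is
\begin{equation}
V^2\,[X^B,[X^B,X^A]]\gamma^A\eps .\label{t3}
\end{equation}
The rest is
\begin{align*}
&\G(v)\G^M\big([X^A,D_MX^A]+D_MZ\big)\eps+8Z\G(v)\eta\\
&\quad+\G^M\G(v)(D_MZ)\eps+Z\big(\G(dv)\eps-4\G(v)\eta\big)+\tfrac14\big(Z\G(T)+\G(T)Z\big)\G(v)\eps .
\end{align*}
Using (\ref{key}) and $D_VZ=\rho Z-Z\rho$, we rewrite this as
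\[
\G\big(v\w[X^A,DX^A]\big)\eps+\big(\rho^{AB}[X^A,X^B]+2\rho Z+2Z\rho\big)\eps-\tfrac14\big(Z\G(T)-\G(T)Z\big)\G(v)\eps .
\]
The $SO(5)$ Clifford algebra gives
\begin{align*}
2(\rho Z+Z\rho)&=\tfrac12\epsilon^{ABCDE}\rho^{AB}[X^C,X^D]\gamma^E-\rho^{AB}[X^A,X^B],\\
Z\gamma^C-\gamma^CZ&=2\gamma^A[X^A,X^C].
\end{align*}
By the second identity, the term with $T$ replaces $H^-$ by $N$ in (\ref{t2}). Adding (\ref{t1}) and (\ref{t3}), we arrive at
\[
\Op\delta\Psi=\mathcal E^A\gamma^A\eps+\G\big(\dv(H^++X^AT^A)+v\w[X^A,DX^A]\big)\eps+\G\big([\iota_VN,X^A]\big)\gamma^A\eps .
\]
Here
\[
\mathcal E^A=\left(D^2-\tfrac R5\right)X^A-s^{AB}X^B-(H,T^A)+\tfrac12\epsilon^{BCDEA}\rho^{BC}[X^D,X^E]+V^2[X^B,[X^B,X^A]]
\]
is the variational derivative of the bosonic part of (\ref{L20}) with respect to $X^A$. So the $\mathcal E^A$ term in $-\bar\Psi\Op\delta\Psi$ cancels the variation of the scalars.

As in section \ref{vt}, the term with $v\w[X^A,DX^A]$ cancels the variation of $A$ in the scalar kinetic term. What is left is
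\[
\delta(L-L_H)\simeq-(D\beta,H^+)-(k,X^AT^A)+(\xi,\iota_VN).
\]
Adding (\ref{v1}) and using (\ref{kN}) gives $\delta L\simeq0$.

\end{document}
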